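\documentclass[11pt,leqno]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\P{{\mathrm P}}
\def\E{{\mathrm E}}
\def\R{{\mathbb R}}
\def\G{{\mathbb G}}
\def\cM{{\mathcal M}}
\def\cC{{\mathcal C}}
\def\cA{{\mathcal A}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cU{{\mathcal U}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon_n}
\def\slr{\lambda_n^{\rm split}}
\def\crit{c_{n,\alpha}^{\rm split}}
\def\ain{a^{\rm in}}
\def\aout{a^{\rm out}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

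\title{Sharp detection boundaries for universal inference\\ in multivariate Gaussian mixture models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The split likelihood ratio test gives finite-sample-valid inference on the number of components of a mixture. \citet{SD} found its asymptotic null distribution and a detection boundary for testing a standard normal distribution on the line against one contaminating component. We treat the test of $k$ against $k+r$ components in Gaussian location mixtures on $\R^d$, for all $k$, $r$ and $d$, with unknown weights and unknown, unbounded means. Under the null hypothesis, the likelihood ratio statistic equals $rd\log\log n+O_\P(\log\log\log n)$, and the split statistic is asymptotically normal. We also prove the conjecture of Shi and Drton on mixtures with two unknown means. For local alternatives with one additional component, we obtain the whole asymptotic power function. For several additional components, we obtain the sharp worst-case detection constant. When $r=1$, a slowly vanishing splitting ratio makes the split test match the classical test, even inside the critical window.
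\end{abstract}

{\bf Keywords:} Detection boundary, $e$-value, likelihood ratio test, order of a mixture, universal inference.

\section{Introduction}\label{sec:intro}

Deciding how many components a mixture has is a standard example of a non-regular testing problem. A superfluous component has no identifiable location, and a likelihood method is free to put it wherever the sample happens to show an excess of points. This paper determines what that freedom costs the likelihood ratio test (LRT) and the split likelihood ratio test (SLRT) in Gaussian location mixtures. We first recall what is known about the two tests.

\subsection{Likelihood ratio tests}

\paragraph*{Bounded means.}
If the means are confined to a compact set, the likelihood ratio (LR) statistic converges to a functional of a Gaussian process \citep{DG,LS03}. \citet{ZV} show that a tight limit persists for a nonparametric mixing distribution on a compact set, provided the true one is finitely discrete. \citet{GvH13,GvH14} bound the local entropy of finite mixtures in any dimension. They deduce upper bounds for the LR statistic, with unspecified constants, also when the means lie in slowly growing balls.

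\paragraph*{Unbounded means.}
The sharp results known to us concern the univariate model
\begin{equation}\label{eq:contam}
(1-p)N(0,1)+pN(t,1),\qquad p\in[0,1],\ t\in\R.
\end{equation}
\citet{Har} discovered that the LR statistic diverges under the null hypothesis. \citet{BC} found the Gumbel limit of the maximal score, and \citet{LS04} transferred it to the LR statistic. \citet{AGM} showed that the LRT has trivial power against contiguous alternatives, and \citet{HS} located its detection boundary on the scale $(n^{-1}\log\log n)^{1/2}$. The nonparametric LR statistic diverges faster \citep{JZ}.

\subsection{Universal inference}

\citet{WRB} fit the alternative on one part of the data and evaluate the likelihood ratio on the other part. The ratio is an $e$-value, so Markov's inequality provides a critical point for every model and sample size. The price of this guarantee has been examined by \citet{StD}, \citet{TD}, \citet{Dunn} and \citet{Tak}, whose theory is mainly for regular models.

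\subsection{Universal inference in mixture models}

The work closest to ours is \citet{SD}. For model \eqref{eq:contam}, they prove that the split likelihood ratio (SLR) statistic is asymptotically normal under the null hypothesis. For alternatives with $pt=\gamma(n^{-1}\log\log n)^{1/2}$ and $t=O\{(\log n)^{-1/2}\}$, they show that the power jumps at $|\gamma|=m_1^{-1/2}$, where $m_1$ is the fixed fraction of the data used for fitting. They conjecture that the null limits of both statistics are unchanged when both means are unknown. They also ask for threshold results with more components and in higher dimensions.

We prove the conjecture and give such results for the test of $k$ against $k+r$ components in $\R^d$. Let $\Delta_n/\sqrt n$ be the chi-squared distance of a local alternative from the null model; see \eqref{eq:Delta}.
\begin{enumerate}[(a)]
\item The null behavior of both statistics is governed by $rd\log\log n$, whatever the true $k$-component mixture is (Theorem~\ref{thm:null}).
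\item If there is one additional component, the SLRT has the detection boundary
\[
m_1\Delta_n^2=\max(1,r-1)\,d\log\log n.
\]
Theorem~\ref{thm:power1} gives the full power function. The additional mean may tend to a null mean, stay fixed, or diverge almost as fast as $\sqrt{(\log n)/2}$.
\item If there are up to $r$ additional components, the sharp worst-case boundary is $m_1\Delta_n^2=\max(1,2r-2)\,d\log\log n$ (Theorem~\ref{thm:power2}).
\item All results allow $m_1\to1$, which removes the factor $m_1^{-1/2}$ (Remark~\ref{rem:free}).
\end{enumerate}
The three theorems of \citet{SD} are special cases of Theorems~\ref{thm:null} and~\ref{thm:power1}.

Several ideas in the proofs come from the univariate theory. Nearly independent scores at distant locations go back to \citet{Har}, and the cutoff $\sqrt{(\log n)/2}$ to \citet{BC} and \citet{LS04}. The competition between the signal and the largest noise peak is due to \citet{HS}, and its use for the split statistic to \citet{SD}. Our main new steps are a bound for components beyond the cutoff in any dimension (Lemma~\ref{lem:remote}) and a description of how the maximum likelihood estimator (MLE) divides its components between signal and noise (Lemma~\ref{lem:mle}). No strong approximation is needed, except through the Gumbel law that we quote.

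\subsection{Outline of the paper}

Section~\ref{sec:back} defines the models and the tests. Section~\ref{sec:null} treats the null hypothesis and contains the lemmas on which all results rest. Sections~\ref{sec:p1} and~\ref{sec:p2} study alternatives with one and with several additional components. Section~\ref{sec:disc} lists what remains open.

\paragraph*{Notations.}
We write $\phi$ for the $N(0,I_d)$ density, $\phi_t=\phi(\cdot-t)$, and $\Phi$ for the univariate standard normal distribution function. Throughout,
\[
L=\log\log n,\qquad R=\sqrt{2\log n},\qquad \tau=R/2-2L.
\]
The symbols $c,C$ denote positive constants, and $\ell_n$ denotes a deterministic sequence bounded by a power of $\log n$. The symbol $\eps$ denotes a positive deterministic sequence that is $O\{(\log n)^{-A}\}$ for every $A$, such as $e^{-cL^2}$. All four may change from line to line; thus $\ell_n\eps$ and $\sqrt{\eps}$ are again of type $\eps$. Inequalities are meant for large $n$, and ``w.h.p.'' means with probability tending to one.

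\section{Background on the split likelihood ratio test}\label{sec:back}

Fix $d,k,r\ge1$ and a density $f_0=\sum_{i=1}^k\pi_i\phi_{\theta_i}$ with positive weights and distinct means. Put $\Theta=\max_i|\theta_i|$. We consider two chains of models $\cM_0\subset\cM_1\subset\cdots$, which consist of finite mixtures $\sum_lp_l\phi_{t_l}$ with unrestricted $t_l\in\R^d$.
\begin{itemize}
\item In the \emph{free case}, $\cM_j$ contains the mixtures with at most $k+j$ components.
\item In the \emph{anchored case}, $\cM_j$ contains the mixtures with at most $j$ means outside $\{\theta_1,\dots,\theta_k\}$.
\end{itemize}
Model \eqref{eq:contam} is the anchored case with $d=k=r=1$ and $\theta_1=0$. Unless we say otherwise, every statement covers both cases.

We test $\cM_0$ against $\cM_r$ from i.i.d.\ observations $X_1,\dots,X_n$. The LR statistic is
\[
\lambda_n=2\sup_{f\in\cM_r}\sum_{i=1}^n\log f(X_i)-2\sup_{f\in\cM_0}\sum_{i=1}^n\log f(X_i).
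\]
If a mean lies outside a ball that contains the data and the $\theta_i$, projecting it onto the ball strictly increases the likelihood. Hence MLEs exist, and their means lie in every such ball.

Divide the data into parts $D_0$ and $D_1$ of sizes $m_0n$ and $m_1n$. Let $\widehat f_1$ be any measurable MLE over $\cM_r$ computed from $D_1$. The SLR statistic is
\[
\slr=2\sum_{X_i\in D_0}\log\widehat f_1(X_i)-2\sup_{f\in\cM_0}\sum_{X_i\in D_0}\log f(X_i).
\]
The SLRT rejects if $\slr>-2\log\alpha$, and it has level $\alpha\in(0,1)$ for every $n$ \citep{WRB}. We put $\beta=m_0/m_1$ and let the fractions depend on $n$, subject to the standing assumption
\begin{equation}\label{eq:split}
\liminf_{n\to\infty}m_1>0\qquad\text{and}\qquad m_0L\to\infty.
\end{equation}

\section{Asymptotic null distribution}\label{sec:null}

The following is known in the univariate contamination model.

\begin{proposition}[\citealp{LS04}, Theorem 2; \citealp{SD}, Theorem 3.3]\label{prop:null}
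In model \eqref{eq:contam} with standard normal data,
\begin{equation}\label{eq:gumbel}
\P\{\lambda_n-L+\log(2\pi^2)\le x\}\to\exp(-e^{-x/2}),\qquad x\in\R.
\end{equation}
For a fixed splitting fraction, $(\slr+\beta L)/(2\sqrt{\beta L})$ converges in distribution to $N(0,1)$.
\end{proposition}

We set up the notation so that it also serves the power analysis. The data have a density $g_n$ such that, for some fixed $q$,
\begin{equation}\label{eq:alt}
g_n\in\cM_q,\qquad n\int\frac{(g_n-f_0)^2}{f_0}=O(L),\qquad\text{all means of $g_n$ have norm at most } \frac R2-L^2.
\end{equation}
The null hypothesis is the case $g_n=f_0$. The distances from $g_n$ to the models are defined by
\begin{equation}\label{eq:Delta}
\Delta_{n,j}^2=n\inf_{f\in\cM_j}\int\frac{(g_n-f)^2}{f_0},\qquad \Delta_n=\Delta_{n,0}.
\end{equation}
Let $\ip\cdot\cdot$ and $\|\cdot\|$ refer to $L^2(f_0)$. Let $\cC_j$ be the cone of nonnegative multiples of members of $\cM_j$. Define
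\[
a_f=\sqrt n\,(f/f_0-1),\qquad s=a_{g_n},\qquad w_t=\frac{\phi_t/f_0}{\|\phi_t/f_0\|}.
\]
Let $V$ be the span of the functions $\phi_{\theta_i}/f_0$ and, in the free case, of their first derivatives in $\theta_i$, with $f_0$ held fixed. Let $\Pi$ be the orthogonal projection onto $V$. Note that $1\in V$, $\ip s1=0$ and $\|s\|^2=O(L)$. We truncate functions to the set
\[
\cX=\{x:\min_i|x-\theta_i|^2\le R^2+L^2\},\qquad\text{writing }\bar a=a\one_\cX.
\]

A \emph{sample} is $D_0$, $D_1$ or the whole data set. We denote it by $X_1,\dots,X_N$, with $N=mn$, so $m\ge1/L$. For a sample, put
\begin{align*}
\Lambda(f)&=2\sum_{i=1}^N\log\frac f{f_0}(X_i)-2N\int(f-f_0),\qquad
\G a=N^{-1/2}\sum_{i=1}^N\{\bar a(X_i)-\E\bar a(X_i)\},\\
Q(a)&=2\sqrt m\,\G a+m\|s\|^2-m\|a-s\|^2 .
\end{align*}
Since $\log x\le x-1$, an MLE over $\cM_j$ maximizes $\Lambda$ over the whole cone $\cC_j$. Let $\Gamma$ and $\Gamma'$ be the unions of the balls of radius $L$ and $2L$, respectively, around the means of $f_0$ and $g_n$. Both lie in $\{|t|\le\tau\}$. Finally, put
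\[
\cA_j=\{a_f:f\in\cC_j\text{ has all its means in }\Gamma\},\qquad T_j=\sup_{a\in\cA_j}Q(a)\ge0.
\]

\begin{theorem}\label{thm:null}
Suppose the data have density $f_0$.
\begin{enumerate}[(i)]
\item The LR statistic satisfies $\lambda_n=rdL+O_\P(\log L)$.
\item The SLR statistic satisfies
\[
\frac{\slr+\beta rdL}{2\sqrt{\beta rdL}}\stackrel{\sf d}{\longrightarrow}N(0,1).
\]
\item If $d=k=r=1$, then \eqref{eq:gumbel} also holds in the free case.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
Here $s=0$, so \eqref{eq:GA} below gives $T_j=O_\P(\log L)$ for all $j$. The index $J$ of Lemma~\ref{lem:mle} is therefore zero w.h.p., both for $D_1$ and for the whole data set. Part (i) follows from Lemmas~\ref{lem:nullfit} and~\ref{lem:mle}, and part (ii) from \eqref{eq:J0}.

For (iii), translation invariance lets us take $\theta_1=0$. In the free and in the anchored case alike, Lemma~\ref{lem:mle} and the bounds \eqref{eq:lower} and \eqref{eq:upper} in its proof give
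\[
\sup_{\cM_1}\Lambda=T_0+\sup_{2L<|t|\le\tau}(\G w_t)_+^2+o_\P(1).
\]
Also $\sup_{\cM_0}\Lambda=T_0+o_\P(1)$ by Lemma~\ref{lem:nullfit}. Thus the free and the anchored LR statistics differ by $o_\P(1)$, and Proposition~\ref{prop:null} applies.
\end{proof}

\begin{remark}
Parts (ii) and (iii) with $d=k=r=1$ prove the conjecture in Section~6 of \citet{SD}. By (ii), the critical point
\[
\crit=-\beta rdL+2\sqrt{\beta rdL}\;\Phi^{-1}(1-\alpha)
\]
gives asymptotic size $\alpha$. It depends on neither $k$ nor $f_0$.
\end{remark}

The lemmas below hold under \eqref{eq:alt}, and each uses only those before it. Fix disjoint closed balls $B_i$ centered at $\theta_i$, with radii in $(0,1]$. A \emph{score with location $t$} is one of the functions $w_t$, $t\in\R^d$, or one of the \emph{local scores}
\[
\frac1{f_0}\int_0^12(1-z)\,\partial_\theta^\gamma\phi_\theta\big|_{\theta=\theta_i+z(t-\theta_i)}\,dz,\qquad t\in B_i,
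\]
where $\gamma$ is a multi-index of order at most two. The scores form finitely many smooth families $(\xi_t)$ with convex index sets.

A \emph{combination} is a linear combination of a bounded number of scores, and its \emph{size} is the sum of the absolute values of its coefficients. It is \emph{tame} if its size is at most $\ell_n$ and its locations have norm at most $\tau$. Bounds for tame combinations are uniform once the number of terms and the power of $\log n$ are fixed. Every $v\in V$ is a combination of local scores of size at most $C\|v\|$.

\begin{lemma}\label{lem:score}
We have $n\int_{\cX^c}f_0\le\eps$. All scores satisfy
\begin{equation}\label{eq:env}
(\xi_t^2+|\nabla_t\xi_t|^2)(x)f_0(x)\le Ce^{-|x-2t|^2/4},\qquad |\ip{\xi_t}{\xi'_{t'}}|\le Ce^{-|t-t'|^2/4}.
\end{equation}
For $|t|\le\tau$, moreover,
\begin{equation}\label{eq:trunc}
n^{-1/2}\sup_\cX(|\xi_t|+|\nabla_t\xi_t|)+\|\xi_t\one_{\cX^c}\|+\sqrt n\int_{\cX^c}|\xi_t|f_0\le\eps.
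\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:score}]
The first claim follows from $n\P(\chi_d^2>R^2+L^2)\le CR^de^{-L^2/2}$.

The function $\eta=\log(\phi/f_0)$ is $\Theta$-Lipschitz, and $\phi_t^2/f_0=e^{|t|^2+\eta(x)}\phi(x-2t)$. Hence $w_t^2f_0\le Ce^{\Theta|x-2t|}\phi(x-2t)$. Also $\nabla_tw_t=(x-\int x'w_t^2(x')f_0(x')dx')\,w_t$, and the integral is $2t+O(1)$. This proves the first bound in \eqref{eq:env} for $w_t$. For local scores it holds because $t$ is bounded and they, and their gradients, are at most $Ce^{C|x|}$ in absolute value. The second bound follows from the first by integration.

Let $|t|\le\tau$. On $\cX$ we have $nf_0\ge ce^{-L^2/2}$. If $x\in\cX$ and $|x|\ge R-L$, then $|x-2t|\ge3L$, so $\xi_t^2+|\nabla_t\xi_t|^2\le Cne^{-7L^2/4}$. If $|x|<R-L$, then $nf_0\ge ce^{RL/2}$. This bounds the first term in \eqref{eq:trunc}. The second is small because $|x-2t|\ge4L-\Theta$ outside $\cX$. The third is bounded by the Cauchy--Schwarz inequality and the first claim.
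\end{proof}

The next lemma rules out cancellation between components. It is a version, for unbounded means, of the comparisons of \citet{Chen} and \citet{GvH14}. The proof uses polynomial moments, as in \citet{Lin}. For a finite measure $G$, put
\[
M(G)=\sum_{i=1}^k\Big\{|G(B_i)-\pi_i|+\Big|\int_{B_i}(t-\theta_i)\,dG\Big|+\int_{B_i}|t-\theta_i|^2dG\Big\}.
\]

\begin{lemma}\label{lem:rep}
Let $f=\int\phi_t\,dG\in\cC_j$ have means $t_l$, with $j$ fixed. Then
\begin{equation}\label{eq:rep}
a_f=v+\sum_{l:\,t_l\notin\bigcup_iB_i}b_lw_{t_l},\qquad b_l\ge0,
\end{equation}
where $v$ is a combination of local scores of size at most $C\sqrt nM(G)$. There is a fixed finite set $\mathcal P$ of polynomials such that
\begin{equation}\label{eq:poly}
M(G)\le C\max_{P\in\mathcal P}\Big|\int P(f-f_0)\Big|.
\end{equation}
Both $\sqrt nM(G)$ and the size of \eqref{eq:rep} are at most $C\|a_f\|$. In particular, $s$ is tame.
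\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
Taylor's formula at $\theta_i$ with second-order integral remainder, applied to each component in $B_i$, gives \eqref{eq:rep}.

Let $G_0=\sum_i\pi_i\delta_{\theta_i}$. Let $A(t)$ be $1$, a coordinate of $t-\theta_i$, or $|t-\theta_i|^2$. Choose a polynomial $P$ whose values and gradients agree with those of $A\one_{B_i}$ at $\theta_1,\dots,\theta_k$. For a large enough integer $b$,
\[
|P-A\one_{B_i}|\le CP_*\quad\text{on }\R^d,\qquad P_*(t)=(1+|t|^2)^b\prod_i|t-\theta_i|^2 .
\]
Since $\int P_*dG_0=0$, we get
\[
\Big|\int_{B_i}A\,d(G-G_0)\Big|\le\Big|\int P\,d(G-G_0)\Big|+C\int P_*\,d(G-G_0).
\]
Convolution with $\phi$ is a bijection on polynomials, so each integral on the right has the form $\int\widetilde P(f-f_0)$ for a polynomial $\widetilde P$. This proves \eqref{eq:poly}.

The Cauchy--Schwarz inequality now gives $\sqrt nM(G)\le C\|a_f\|$. As the $w_t$ are positive, $b_l\le\|a_f-v\|\le C\|a_f\|$.
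\end{proof}

We use two standard tools. For bounded $\xi$, put $\nu(\xi)=\sum_{i\le N}\{\xi(X_i)-\E\xi(X_i)\}$ and $\|\xi\|_B=(N\E\xi^2)^{1/2}+\sup|\xi|$. By Bernstein's inequality, the sub-exponential norm of $\nu(\xi)$ is at most $C\|\xi\|_B$. Suppose $S\subset\R^D$ has diameter at most $\delta$ and $\|\xi_z-\xi_{z'}\|_B\le A|z-z'|$ on $S$. Then chaining \citep[Corollary 2.2.5]{vdVW} gives
\begin{equation}\label{eq:chain}
\P\Big\{\sup_{z,z'\in S}|\nu(\xi_z-\xi_{z'})|>C_DA\delta y\Big\}\le2e^{-y},\qquad y>0.
\end{equation}
The second tool is the Berry--Esseen bound \citep{Ben}. For i.i.d.\ centered vectors $Y_i\in\R^D$ with identity covariance, the law of $N^{-1/2}\sum_{i\le N}Y_i$ differs from $N(0,I_D)$ by at most $C_D\E|Y_1|^3/\sqrt N$ on every convex set.

\begin{lemma}\label{lem:emp}
For each sample, w.h.p.\ all observations lie in $\cX$ and the following statements hold.
\begin{enumerate}[(i)]
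\item For $|t|\le\tau$, every score satisfies $|\G\xi_t|\le C\sqrt L$, and $(\G w_t)^2\le dL+C\log L$.
\item Every combination $a$ with locations in $\Gamma'$ and size at most $L^2$ satisfies $|\G a|\le C\sqrt{\log L}\,(\|a\|+1)$.
\item There are $r$ points in $\{|t|\le\tau\}\setminus\Gamma'$, at mutual distances at least $L$, at which $\G w_t\ge(dL-C\log L)^{1/2}$.
\item Uniformly over $f$ with tame $a_f$, we have $\Lambda(f)=Q(a_f)+O(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:emp}]
We have $g_n=f_0(1+s/\sqrt n)$ with $s$ tame. Lemma~\ref{lem:score} therefore gives $n\int_{\cX^c}g_n\le\eps$, and $g_n/f_0=1+O(\eps)$ on $\cX$. For tame $a,a'$ it also gives
\begin{equation}\label{eq:mom}
\sqrt n\{\E\bar a-\ip a1\}=\ip as+O(\eps),\qquad \E\bar a\bar a'=\ip a{a'}+O(\eps),\qquad \sup|\bar a|\le\eps\sqrt N.
\end{equation}
By Bernstein's inequality,
\begin{equation}\label{eq:bern}
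\P\{|\G a|>\sqrt{2y}\,\|a\|+\eps\}\le2e^{-y},\qquad 0<y\le\ell_n.
\end{equation}
Divide the locations $|t|\le\tau$ of each family into $O(R^dL^{4d})$ cells of diameter at most $L^{-4}$, and pick a point in each cell. By Lemma~\ref{lem:score}, $\|\bar\xi_t-\bar\xi_{t'}\|_B\le C\sqrt N|t-t'|$. Apply \eqref{eq:chain} with $y$ a large multiple of $L$. W.h.p., $\G\xi_t$ then oscillates by at most $CL^{-3}$ on every cell.

(i) Apply \eqref{eq:bern} at the chosen points with $y=\log(R^dL^{4d+1})=dL/2+O(\log L)$.

(ii) Move each location to the chosen point of its cell, and round each coefficient to a multiple of $1/L$. This changes $\|a\|$ and $\G a$ by $o(1)$. There are at most $L^C$ rounded combinations, so \eqref{eq:bern} with $y$ a large multiple of $\log L$ proves the claim.

(iii) The set contains $M\asymp(R/L)^d$ points at mutual distances at least $L$. Define $x$ by $M\{1-\Phi(x)\}=L$, so that $x^2=dL+O(\log L)$. The constant $1$ is a combination of local scores, so $\ip{w_t}1\le\eps$ at these points. By \eqref{eq:env} and \eqref{eq:mom}, any two of the variables $\G w_t$ have covariance matrix $I_2+O(\eps)$. By the Berry--Esseen bound, their single and joint probabilities of exceeding $x$ are within $\eps$ of those for independent standard normal variables. The number of exceedances thus has mean $L+o(1)$ and variance at most $L+o(1)$. Now apply Chebyshev's inequality.

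(iv) For $|t|,|t'|\le\tau$, the functions $\bar\xi_t\bar\xi'_{t'}/n$ have $\|\cdot\|_B$-norm at most $\eps$ and are $\eps$-Lipschitz in $(t,t')$ for that norm. By \eqref{eq:chain}, w.h.p.\ $|\nu(\bar\xi_t\bar\xi'_{t'})|/n\le\eps$ for all of them. With \eqref{eq:mom}, this gives $n^{-1}\sum_i\bar a(X_i)^2=m\|a\|^2+O(\eps)$ for all tame $a$. Expanding the logarithm, we find for $a=a_f$ that
\[
\Lambda(f)=\frac2{\sqrt n}\sum_i\{\bar a(X_i)-\ip a1\}-\frac{1+O(\eps)}n\sum_i\bar a(X_i)^2 .
\]
By \eqref{eq:mom}, this equals $2\sqrt m\,\G a+2m\ip as-m\|a\|^2+O(\eps)$.
\end{proof}

Apply part (ii) to single scores and use Lemma~\ref{lem:rep}. This shows that w.h.p.
\begin{equation}\label{eq:GA}
|\G a|\le C\sqrt{\log L}\,\|a\|\qquad\text{for all }a\in\cA_r.
\end{equation}
If $\liminf m>0$, it follows that w.h.p.
\begin{equation}\label{eq:ball}
a\in\cA_r\text{ and }Q(a)\ge-L\quad\text{imply}\quad\|a\|\le C\sqrt L.
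\end{equation}

A rough localization of the MLE is enough, because errors of type $\eps$ absorb powers of $\log n$. For $u\ge0$, put $K(u)=n\int_\cX\min(u,u^2)f_0$.

\begin{lemma}\label{lem:loc}
For each sample and $j\le r$, w.h.p.\ every MLE $f=\int\phi_t\,dG$ over $\cM_j$ has the following properties. Its means have norm at most $R+\Theta+1$, and $\sqrt nM(G)\le\ell_n$. Each component $p_l\phi_{t_l}$ with $t_l\notin\bigcup_iB_i$ satisfies $K(p_l\phi_{t_l}/f_0)\le\ell_n$. If also $|t_l|\le\tau$, then $b_l\le\ell_n$ in \eqref{eq:rep}.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:loc}]
The ball of radius $R+\Theta+1$ contains $\cX$, which proves the first claim. Put $H^2=\int(\sqrt f-\sqrt{f_0})^2$. We bound $H$ by the usual bracketing argument \citep{WS}. Round the weights of $f$ up to multiples of $n^{-2}$, and replace each $\phi_t$ by its supremum over the grid cube of side $n^{-2}$ that contains $t$. This produces one of at most $n^C$ functions $f^+\ge f$, with $\int(f^+-f)\le Cn^{-2}$. Under $f_0$, the probability that $\prod_i(f^+/f_0)(X_i)\ge1$ is at most
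\[
\Big(\int\sqrt{f^+f_0}\Big)^N\le(1-H^2/2+C/n)^N\le Ce^{-NH^2/2}.
\]
So, outside an event of $f_0$-probability at most $1/n$, every MLE with means in the ball has $NH^2\le C\log n$. The likelihood ratio of $g_n^{\otimes N}$ to $f_0^{\otimes N}$ has second moment at most $e^{\|s\|^2}\le\ell_n$. Hence $nH^2\le\ell_n$ w.h.p.\ under $g_n$ as well.

For $P\in\mathcal P$ we have $|\int P(f-f_0)|\le H\{2\int P^2(f+f_0)\}^{1/2}\le\ell_nH$. Thus \eqref{eq:poly} gives $\sqrt nM(G)\le\ell_n$.

Let $u=p_l\phi_{t_l}/f_0$ and $\chi(z)=\min(|z|,z^2)$. By \eqref{eq:rep}, $0\le u\le|f/f_0-1|+|v|/\sqrt n$. Therefore
\[
\chi(u)\le4\chi(f/f_0-1)+4v^2/n\le24(\sqrt{f/f_0}-1)^2+4v^2/n,
\]
and $K(u)\le\ell_n$. If $|t_l|\le\tau$, then $w_{t_l}\le\sqrt n$ on $\cX$. Since $u=b_lw_{t_l}/\sqrt n$, we get $K(u)\ge\min(b_l,b_l^2)\|\bar w_{t_l}\|^2$. By \eqref{eq:trunc}, this gives $b_l\le\ell_n$.
\end{proof}

\begin{lemma}\label{lem:nullfit}
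Replacing $\cM_j$ by $\cC_j$ in \eqref{eq:Delta} changes $\Delta_{n,j}$ by $O(\eps)$, and $\Delta_n=\|s-\Pi s\|+O(\eps)$. For each sample,
\[
\sup_{\cM_0}\Lambda=\sup_VQ+o_\P(1)=Q(\Pi s)+O_\P(1).
\]
If $\liminf m>0$, then also $T_0=\sup_VQ+o_\P(1)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:nullfit}]
Only $f$ with $\|a_f\|\le2\|s\|$ matter in the infimum. Normalizing $f$ turns $a=a_f$ into $(a-\ip a1)/(1+\ip a1/\sqrt n)$. Since $\ip s1=0$, this increases $\|a-s\|$ by at most $\eps$, which proves the first claim.

Suppose $f\in\cC_0$ and $\sqrt nM(G)\le\ell_n$. Then $G$ has exactly one atom in each $B_i$ and no others, and that atom is within $\ell_n/\sqrt n$ of $\theta_i$. By Taylor's formula,
\begin{equation}\label{eq:tangent}
a_f\text{ differs from an element of $V$ by a combination of local scores of size }\eps.
\end{equation}
Conversely, every element of $V$ of norm at most $\ell_n$ arises in this way, by perturbing the weights and, in the free case, the means. This gives the formula for $\Delta_n$.

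For $v\in V$,
\begin{equation}\label{eq:QV}
Q(v)=Q(\Pi s)+2\sqrt m\,\G(v-\Pi s)-m\|v-\Pi s\|^2 .
\end{equation}
The restriction of $\G$ to the fixed finite-dimensional space $V$ has norm $O_\P(1)$. So $\sup_VQ=Q(\Pi s)+O_\P(1)$, and the maximizer has norm at most $\ell_n$ w.h.p. The remaining claims follow from \eqref{eq:tangent} and its converse, using Lemma~\ref{lem:emp}(i) and (iv), Lemma~\ref{lem:loc} and \eqref{eq:ball}.
\end{proof}

We call a component \emph{remote} if its mean has norm greater than $\tau$. The quadratic expansion is not available for remote components. The next lemma shows that they gain strictly less than the amount $dL$ offered by Lemma~\ref{lem:emp}(iii). The reason is that a remote mean can move a long way radially with little effect on the random part of the likelihood.

\begin{lemma}\label{lem:remote}
Let $\liminf m>0$. Let $\cU$ be the set of functions $u=p\phi_t/f_0$ with $p>0$, $\tau<|t|\le R+\Theta+1$ and $K(u)\le\ell_n$. Then $p\le n^{-2/3}$ on $\cU$, and w.h.p.
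\[
\sup_{u\in\cU}2\psi(u)\le(d-\tfrac14)L,\qquad\text{where }\psi(u)=\sum_{i=1}^N\log\{1+\bar u(X_i)\}-Np.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:remote}]
\emph{Step 1: Coordinates.}
Choose $O(R^{d-1})$ unit vectors $\omega$ such that every relevant $t$ lies in one of the tubes
\[
t=\rho\omega+t_\perp,\qquad t_\perp\cdot\omega=0,\quad|t_\perp|\le1,\quad\tau-1\le\rho\le R+\Theta+1.
\]
For $d=1$ the perpendicular coordinates are absent. Cut each tube into two \emph{pieces} at $\rho=R/2+\sqrt R$. Put $h=1$ on the inner piece and $h=R^{-1/2}$ on the outer piece. On either piece, $h\rho$ ranges over an interval of length $O(\sqrt R)$.

Fix a piece. Let $x_\omega=(R+\max_i\theta_i\cdot\omega)\omega$, and write $x=x_\omega+y\omega+x_\perp$ with $x_\perp\cdot\omega=0$. Each $(x-\theta_i)\cdot\omega-R-y$ lies in $[0,2\Theta]$, and at least one is zero. Hence
\begin{equation}\label{eq:geom}
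\min_i|x-\theta_i|^2\ge R^2+2Ry+(y^2+|x_\perp|^2)/2-C.
\end{equation}
Put $\zeta=L^2-Ry$. On $\cX$, \eqref{eq:geom} gives $y^2+|x_\perp|^2\le4\zeta$, and in particular $y\le L^2/R$.

Parametrize $u$ by $t$ and $b=\log u(x_\omega)$. With $\eta=\log(\phi/f_0)$ as before,
\begin{equation}\label{eq:logu}
\log u(x)=b+\rho y+t_\perp\cdot x_\perp+\eta(x)-\eta(x_\omega)=b+\rho y+O(|y|+|x_\perp|).
\end{equation}
Since $1/3\le\rho/R\le2$, we obtain for every $b$ that
\begin{align}
\log u&\le b+3L^2-\zeta/4\quad\text{on }\cX,\label{eq:usup}\\
nu^2f_0&\le C\exp\{2b+(2\rho-R)y-(y^2+|x_\perp|^2)/8\}.\label{eq:uL2}
\end{align}

\emph{Step 2: Consequences of $K(u)\le\ell_n$.}
The slab $\{-1/R\le y\le0,\ |x_\perp|\le1\}$ lies in $\cX$. On it, $nf_0\ge c$ and $u\ge ce^b$. Thus $K(u)\ge c\min(e^b,e^{2b})/R$. It follows that $e^b\le\ell_n$ on $\cU$, and in particular $b\le L^2$. As $|x_\omega-t|\le R/2+2L+C$,
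\[
p=e^bf_0(x_\omega)/\phi_t(x_\omega)\le\ell_nn^{-1}e^{|x_\omega-t|^2/2}\le n^{-3/4+o(1)}.
\]
This proves the first claim.

Let $\cY=\{|y|\le hL^2,\ |x_\perp|\le L^2\}$. We have $2\rho-R\ge-5L$ on the inner piece and $2\rho-R\ge2\sqrt R$ on the outer piece. Also $(2\rho-R)y\le2L^2$ for $0\le y\le L^2/R$. Integrating \eqref{eq:uL2} therefore gives
\begin{equation}\label{eq:offY}
n\int_\cX u^2f_0\le e^{2b+CL^2}\quad\text{for every }b,\qquad n\int_{\cX\setminus\cY}u^2f_0\le\eps\quad\text{for }u\in\cU.
\end{equation}

\emph{Step 3: A single $u\in\cU$.}
We claim that $\sqrt n\int_\cX u|s|f_0\le\eps$. The part where $u>1$ is at most $K(u)\sup_\cX|s|/\sqrt n\le\eps$. The part outside $\cY$ is at most $\eps$ by \eqref{eq:offY} and the Cauchy--Schwarz inequality. The rest is at most $K(u)^{1/2}\|s\one_\cY\|$. By \eqref{eq:alt}, every location $\mu$ of $s$ satisfies $|x-2\mu|\ge L^2-\Theta$ on $\cY$, so $\|s\one_\cY\|\le\eps$ by \eqref{eq:env}. This proves the claim, and hence $\E\bar u\le p+\eps/n$.

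Fix $\vartheta\in(0,1)$ with $\vartheta(d-1/4)>d-1/2$. We have $(1+u)^\vartheta\le1+\vartheta u-c\min(u,u^2)$ for $u\ge0$, and $g_n\ge f_0/2$ on $\cX$. Consequently,
\begin{equation}\label{eq:mgf}
\E e^{\vartheta\psi(u)}\le2e^{-cK(u)}.
\end{equation}

\emph{Step 4: A Lipschitz bound.}
Give $u$ the coordinates
\[
z=\big(\log(e^b+e^{-L^3}),\ h\rho,\ t_\perp\big)\in\R^{d+1}.
\]
They lie in a box with one side $O(L^3)$, one side $O(\sqrt R)$, and bounded remaining sides. Let $u,u'\in\cU$ belong to the same piece, with $K(u),K(u')\le\kappa$ and $\kappa\ge1$. We claim that
\begin{equation}\label{eq:lip}
\|\log(1+\bar u)-\log(1+\bar u')\|_B\le CL^2\sqrt\kappa\,|z-z'|.
\end{equation}
Assume $b'\le b$, and let $u_0$ have parameters $(-L^3,t)$. Pass first from $(b,t)$ to $(b',t)$. Along this path $u$ decreases, and the derivative of $\log(1+u)$ in $z_1$ is $(u+u_0)/(1+u)$. Then pass to $(b',t')$, using \eqref{eq:logu} and the fact that the derivative of $\log(1+u)$ in $\log u$ is at most $\min(u,1)$. This gives the pointwise bound
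\[
|\log(1+\bar u)-\log(1+\bar u')|\le(\bar u_0+F_u+F_{u'})|z-z'|,\qquad F_u=\min(\bar u,1)\Big(1+\frac{|y|}h+|x_\perp|\Big).
\]
By \eqref{eq:usup} and \eqref{eq:offY}, $\|\bar u_0\|_B\le1$. On $\cX$ we have $|y|/h\le L^2+\zeta$, $|x_\perp|\le2\sqrt\zeta$ and $u\le e^{4L^2-\zeta/4}$. Hence $\sup F_u\le CL^2$. Further, $F_u\le3L^2\min(\bar u,1)$ on $\cY$, and $F_u\le\ell_n\bar u$ everywhere. So \eqref{eq:offY} gives $N\E F_u^2\le CL^4\kappa$. The same bounds hold for $F_{u'}$, and \eqref{eq:lip} follows.

\emph{Step 5: The union bound.}
For $\kappa=2,4,8,\dots$, consider the $u\in\cU$ with $\kappa/2\le1+K(u)<\kappa$. Only $\kappa\le\ell_n$ occur. In each piece, divide these $u$ into cells of $z$-diameter at most $L^{-4}\kappa^{-1/2}$. Over all pieces, level $\kappa$ needs at most $R^{d-1/2}(L\kappa)^C$ cells, so there are at most $\ell_n$ cells in total. By \eqref{eq:chain} and \eqref{eq:lip}, w.h.p.\ $\psi-\E\psi$ oscillates by at most $1$ on every cell.

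In each nonempty cell choose a deterministic $u^*$ at which $\E\psi$ is within $1$ of its supremum over the cell. Then $\psi\le\psi(u^*)+2$ on the cell. By \eqref{eq:mgf}, the probability that some $\psi(u^*)$ exceeds $(d-1/4)L/2-2$ is at most
\[
CR^{d-1/2}e^{-\vartheta(d-1/4)L/2}\sum_\kappa(L\kappa)^Ce^{-c\kappa}.
\]
Since $R=\sqrt2e^{L/2}$, this tends to zero by the choice of $\vartheta$.
\end{proof}

We can now describe the MLE. It uses $J$ of its $r$ additional components near the true means and puts the others on peaks of the noise.

\begin{lemma}\label{lem:mle}
Let $\liminf m>0$, and let $\widehat f$ be an MLE over $\cM_r$. Let $r-J$ be the number of its means outside $\Gamma$. W.h.p., $0\le J\le r$ and $a_{\widehat f}=\ain+\aout$ is tame. Here $\ain\in\cA_J$, and $\aout$ is a positive combination of $r-J$ functions $w_t$ with $|t|\le\tau$ and $t\notin\Gamma'$. Moreover,
\begin{enumerate}[(i)]
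\item $\Lambda(\widehat f)=\max_{0\le j\le r}\{T_j+(r-j)dL\}+O_\P(\log L)=T_J+(r-J)dL+O_\P(\log L)$;
\item $Q(\ain)=T_J+O_\P(\log L)$;
\item $m\|\aout\|^2=(r-J)dL+O_\P(\log L)$;
\item w.h.p., the inner products of $\aout$ with $\ain$, $s$ and $\Pi s$ are $O(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:mle}]
We work on the events of the preceding lemmas.

\emph{Lower bound.}
Take $a\in\cA_j$ with $Q(a)\ge T_j-1/n$. It is tame by \eqref{eq:ball}. Take any $r-j$ points $t_l$ in $\{|t|\le\tau\}\setminus\Gamma'$ at mutual distances at least $L$. The function $a+m^{-1/2}\sum_l(\G w_{t_l})_+w_{t_l}$ is tame and equals $a_f$ for some $f\in\cC_r$. By \eqref{eq:env}, all cross terms in $Q(a_f)$ are $O(\eps)$. Lemma~\ref{lem:emp}(iv) gives
\begin{equation}\label{eq:lower}
\Lambda(\widehat f)\ge T_j+\sum_{l=1}^{r-j}(\G w_{t_l})_+^2-o(1).
\end{equation}
With the points from Lemma~\ref{lem:emp}(iii), the right side is at least $T_j+(r-j)dL-C\log L$.

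\emph{Upper bound.}
By Lemma~\ref{lem:loc}, $\widehat f$ has a mean in each $B_i$, so $J\ge0$. Let $j'$ be the number of its remote components $p_l\phi_{t_l}=u_lf_0$, and let $f'$ be $\widehat f$ with these components deleted. Then $a_{f'}=\ain+\aout$ is tame, where $\ain\in\cA_J$ comes from the means in $\Gamma$. The part $\aout=\sum_lb_lw_{t_l}$ has $r-J-j'$ terms, with $t_l\notin\Gamma$.

Local scores are bounded by $Ce^{C|x|}\le n^{o(1)}$ on $\cX$, so \eqref{eq:rep} gives $f'/f_0\ge1-n^{-2/5}$ there. With $\sigma=(1-n^{-2/5})^{-1}$, it follows that
\[
\log(\widehat f/f_0)\le\log(f'/f_0)+\sum_{\rm remote}\log(1+\sigma u_l)\quad\text{on }\cX.
\]
Lemma~\ref{lem:remote} applies to each $\sigma u_l$, and $N(\sigma-1)p_l=O(n^{-1/15})$. Hence $\Lambda(\widehat f)\le Q(a_{f'})+j'(d-1/4)L+o(1)$.

For $t\notin\Gamma$, the function $w_t$ has inner product $O(\eps)$ with $s$ and with every local score. It has positive inner product with every $w_{t'}$. By \eqref{eq:rep},
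\begin{equation}\label{eq:cross}
\ip{\ain-s}{\aout}\ge-\eps,\qquad\|\aout\|^2\ge\sum_lb_l^2.
\end{equation}
Put $W=2\sqrt m\,\G\aout-m\|\aout\|^2$. We conclude that
\begin{equation}\label{eq:upper}
\Lambda(\widehat f)\le Q(\ain)+W+j'(d-\tfrac14)L+o(1),\qquad Q(\ain)\le T_J,\qquad W\le\sum_l(\G w_{t_l})_+^2.
\end{equation}

\emph{Comparison.}
By Lemma~\ref{lem:emp}, each term of the last sum is at most $dL+C\log L$, and at most $C\log L$ if $t_l\in\Gamma'$. Compare \eqref{eq:upper} with \eqref{eq:lower} for $j=J$. A remote component, or a mean in $\Gamma'\setminus\Gamma$, would cause a deficit of order $L$. So there are none. This gives the decomposition and, by \eqref{eq:env}, claim (iv). The same two bounds give (i), (ii) and $W=(r-J)dL+O(\log L)$.

For (iii), put $A=m\|\aout\|^2$. Multiplying $\aout$ by $1\pm\delta$, with $0<\delta\le1$, keeps the mixture in $\cC_r$ and so cannot increase $\Lambda$. By (iv) and Lemma~\ref{lem:emp}(iv), this means that $\pm\delta(W-A)-\delta^2A\le\eps$. Taking $\delta=\sqrt{\eps}$ and using $A\le\ell_n$ gives $A=W+o(1)$.
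\end{proof}

The last lemma evaluates the fitted mixture on $D_0$.

\begin{lemma}\label{lem:slr}
Let $\widehat a=a_{\widehat f_1}$, and let $J$ be the index of Lemma~\ref{lem:mle} for $D_1$. There are random variables $Z_n$ with $\sup_x|\P(Z_n\le x\mid D_1)-\Phi(x)|\le\eps$ such that
\begin{equation}\label{eq:slr}
\slr=m_0(\Delta_n^2-\|\widehat a-s\|^2)+2\sqrt{m_0}\,\|\widehat a-\Pi s\|Z_n+O_\P(1).
\end{equation}
On the event $\{J=0\}$,
\begin{equation}\label{eq:J0}
\slr=-\beta rdL+2\sqrt{\beta rdL}\,Z_n+o_\P(\sqrt{\beta L}).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:slr}]
Let $Q_0$ and $\G_0$ refer to $D_0$. As $\widehat a$ is tame w.h.p., Lemmas~\ref{lem:emp}(iv) and~\ref{lem:nullfit} give
\begin{align*}
\slr&=Q_0(\widehat a)-Q_0(\Pi s)+O_\P(1)\\
&=m_0(\Delta_n^2-\|\widehat a-s\|^2)+2\sqrt{m_0}\,\G_0(\widehat a-\Pi s)+O_\P(1).
\end{align*}
The function $a=\widehat a-\Pi s$ depends only on $D_1$, and $\ip a1=0$. If $a$ is tame and $\|a\|\ge1$, put $Z_n=\G_0a/\|a\|$ and apply \eqref{eq:mom} and the Berry--Esseen bound. Otherwise let $Z_n$ be an independent standard normal variable. For tame $a$ with $\|a\|<1$, both $\G_0a$ and $\|a\|Z_n$ are $O_\P(1)$. This proves \eqref{eq:slr}.

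On $\{J=0\}$, the function $\ain$ is approximated by some $v\in V$ as in \eqref{eq:tangent}. Lemma~\ref{lem:mle}(ii), Lemma~\ref{lem:nullfit} and \eqref{eq:QV} give $\|v-\Pi s\|^2=O_\P(\log L)$. By Lemma~\ref{lem:mle}(iii) and (iv) and the orthogonality of $s-\Pi s$ to $V$, both $m_1\|\widehat a-\Pi s\|^2$ and $m_1(\|\widehat a-s\|^2-\Delta_n^2)$ equal $rdL+O_\P(\log L)$. Finally, \eqref{eq:split} implies $1+\beta\log L=o(\sqrt{\beta L})$, which yields \eqref{eq:J0}.
\end{proof}

\section{Power analysis I}\label{sec:p1}

This section concerns alternatives with one additional component. The fitted model may have any number $r$ of additional components. The earlier results are as follows.

\begin{proposition}[\citealp{HS}, Theorem 2.1; \citealp{SD}, Theorem 5.2]\label{prop:power}
In model \eqref{eq:contam}, let $pt=\gamma(L/n)^{1/2}$ and $t=O\{(\log n)^{-1/2}\}$. The LRT of asymptotic size $\alpha$ has limiting power $\alpha$, $(1+\alpha)/2$ or $1$ according as $|\gamma|$ is below, equal to or above $1$. For a fixed splitting fraction, the SLRT has limiting power $0$, $1/2$ or $1$ according as $|\gamma|$ is below, equal to or above $m_1^{-1/2}$. With the critical point $\crit$, these three values become $\alpha$, $(1+\alpha)/2$ and $1$.
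\end{proposition}

Our main theorem shows that the asymptotic power depends on the alternative only through $\Delta_n$, and it identifies that dependence.

\begin{theorem}\label{thm:power1}
Let $g_n\in\cM_1$ satisfy \eqref{eq:alt}. Put
\[
x_n=\sqrt{m_1}\,\Delta_n-\sqrt{dL},\qquad
y_n=\frac{\sqrt\beta\,\{m_1\Delta_n^2-(r-1)dL\}}{2\{m_1\Delta_n^2+(r-1)dL\}^{1/2}},
\]
with $0/0=0$. Then
\begin{align}
\P(\slr>-2\log\alpha)&=\Phi(x_n)\Phi(y_n)+o(1),\label{eq:pow1}\\
\P(\slr>\crit)&=\alpha+(1-\alpha)\Phi(x_n)+o(1).\label{eq:pow2}
\end{align}
For any sequence $h_n$ with $h_n/\log L\to\infty$ and $h_n=o(\sqrt L)$, the LR statistic satisfies
\begin{equation}\label{eq:pow3}
\P(\lambda_n>rdL+h_n)=\Phi(\Delta_n-\sqrt{dL})+o(1).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:power1}]
Apply Lemma~\ref{lem:select} below to $D_1$. It shows that $J\le1$ w.h.p.\ and that $\P(J=1)=\Phi(x_n)+o(1)$. On $\{J=1\}$, that lemma and Lemma~\ref{lem:mle}(iii) and (iv) give
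\begin{align*}
m_1\|\widehat a-s\|^2&=(r-1)dL+O_\P(\log L),\\
\sqrt{m_1}\,\|\widehat a-\Pi s\|&=\{m_1\Delta_n^2+(r-1)dL\}^{1/2}+O_\P(\sqrt{\log L}).
\end{align*}
By \eqref{eq:slr}, on this event
\begin{equation}\label{eq:J1}
\slr=\beta\{m_1\Delta_n^2-(r-1)dL\}+2\sqrt\beta\,\{m_1\Delta_n^2+(r-1)dL\}^{1/2}Z_n+o_\P(\sqrt{\beta L}).
\end{equation}
On $\{J=0\}$ we have \eqref{eq:J0}. Since $J$ is a function of $D_1$, it is asymptotically independent of $Z_n$.

Consider the critical point $-2\log\alpha$, which is $o(\sqrt{\beta L})$. By \eqref{eq:J0}, the event $\{J=0\}$ contributes $o(1)$ to the power. Passing to subsequences, we may assume that $x_n$ converges in $[-\infty,\infty]$. If $x_n\to-\infty$, both sides of \eqref{eq:pow1} tend to zero. Otherwise the coefficient of $Z_n$ in \eqref{eq:J1} is at least $c\sqrt{\beta L}$, and $\{J=1\}$ contributes $\Phi(x_n)\Phi(y_n)+o(1)$. This proves \eqref{eq:pow1}.

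For the critical point $\crit$, the event $\{J=0\}$ contributes $\alpha\P(J=0)+o(1)$. On $\{J=1\}$ we have $\slr-\crit\ge\beta dL-O_\P(\sqrt{\beta L})$, which is positive w.h.p. This proves \eqref{eq:pow2}.

For the whole data set, Lemmas~\ref{lem:nullfit}, \ref{lem:mle}(i) and~\ref{lem:select} give $\lambda_n=rdL+U_++O_\P(\log L)$. Now \eqref{eq:pow3} follows from \eqref{eq:U} with $m=1$.
\end{proof}

\begin{remark}
By \eqref{eq:pow1}, the SLRT has the detection boundary $m_1\Delta_n^2=\max(1,r-1)dL$. Exactly on the boundary, its limiting power is $1/2$ if $r\ne2$ and $1/4$ if $r=2$. Thus one superfluous fitted component does not move the boundary, whereas each further one does. With the critical point $\crit$, the boundary is $m_1\Delta_n^2=dL$ for every $r$.
\end{remark}

\begin{remark}
Let $f_0=\phi$. In the anchored case, $g_n=(1-p)\phi+p\phi_\mu$ has $\Delta_n^2=np^2(e^{|\mu|^2}-1)$. The alternatives of Proposition~\ref{prop:power} have $\Delta_n=|\gamma|\sqrt L+o(1)$, and those of Theorem~4.2 in \citet{SD} have $\Delta_n=O(1)$. So Theorem~\ref{thm:power1} contains both of their power theorems. In the free case, $g_n=(\phi_\mu+\phi_{-\mu})/2$ has $\Pi s=0$ and $\|s\|^2=n\{\cosh(|\mu|^2)-1\}$. For $r\le2$, the boundary is then $|\mu|\sim\{2dL/(m_1n)\}^{1/4}$.
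\end{remark}

\begin{remark}\label{rem:free}
The choice $m_0\sim L^{-2/3}$ satisfies \eqref{eq:split} and gives $x_n=\Delta_n-\sqrt{dL}+o(1)$. For $r=1$, the right sides of \eqref{eq:pow1} and \eqref{eq:pow3} then agree up to $o(1)$. The finite-sample-valid SLRT thus has the same asymptotic power function as the LRT in \eqref{eq:pow3}; both tests have size tending to zero. In the setting of Proposition~\ref{prop:power}, the threshold drops from $m_1^{-1/2}>1$ to $1$. With $\crit$, the split test has exactly the limiting power of the size-$\alpha$ LRT for every $\gamma$, including $|\gamma|=1$.
\end{remark}

It remains to determine when the MLE spends a component on the signal.

\begin{lemma}\label{lem:select}
Let $g_n\in\cM_1$ satisfy \eqref{eq:alt}, let $\liminf m>0$, and put $U=T_1-T_0-dL$. Then $T_j=T_1+O_\P(\log L)$ for $1\le j\le r$. For any random sequence $\delta_n=o_\P(\sqrt L)$,
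\begin{equation}\label{eq:U}
\P(U>\delta_n)=\Phi(\sqrt m\,\Delta_n-\sqrt{dL})+o(1).
\end{equation}
Moreover, $J\le1$ w.h.p., and $\P(J=1)$ also equals the right side of \eqref{eq:U}. On $\{J=1\}$ we have $\|\ain-s\|^2=O_\P(\log L)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
For $j\ge1$ we have $s\in\cA_j$. By \eqref{eq:ball}, only $a\in\cA_j$ with $\|a\|\le C\sqrt L$ matter. For these, Lemmas~\ref{lem:rep} and~\ref{lem:emp}(ii) give
\[
Q(a)-Q(s)=2\sqrt m\,\G(a-s)-m\|a-s\|^2\le C\log L-\frac m2\|a-s\|^2.
\]
Hence $T_j=Q(s)+O_\P(\log L)$. Lemma~\ref{lem:mle}(i) now excludes $J\ge2$, and Lemma~\ref{lem:mle}(ii) gives the bound on $\|\ain-s\|$.

By Lemma~\ref{lem:nullfit}, $U=m\Delta_n^2-dL+2\sqrt m\,\G(s-\Pi s)+O_\P(\log L)$. Therefore
\[
\frac{U-\delta_n}{\sqrt m\,\Delta_n+\sqrt{dL}}=\big(\sqrt m\,\Delta_n-\sqrt{dL}\big)+\frac{2\sqrt m\,\G(s-\Pi s)}{\sqrt m\,\Delta_n+\sqrt{dL}}+o_\P(1).
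\]
The second term on the right is $O_\P(1)$ by \eqref{eq:mom}. Along subsequences on which the first term is bounded, the second converges to $N(0,1)$ by the Berry--Esseen bound. This proves \eqref{eq:U}. Finally, by Lemma~\ref{lem:mle}(i), w.h.p.\ $U>L^{1/4}$ implies $J=1$ and $U\le-L^{1/4}$ implies $J=0$.
\end{proof}

\section{Power analysis II}\label{sec:p2}

We now allow any fixed $q$ in \eqref{eq:alt}. The MLE may then capture only part of the signal, and the power is no longer a function of $\Delta_n$ alone. Part (i) of the next theorem also covers $q>r$, where the fitted model is misspecified.

\begin{theorem}\label{thm:power2}
Let $g_n$ satisfy \eqref{eq:alt}.
\begin{enumerate}[(i)]
\item Suppose that $m_1(\Delta_n^2-\Delta_{n,j}^2)/L\to e_j$ for $0\le j\le r$. Then w.h.p.\ the index $J$ for $D_1$ maximizes $e_j-jd$, and
\[
\frac{\slr}{\beta L}=e_J-(r-J)d+o_\P(1).
\]
\item Suppose that $g_n\in\cM_r$, and put $\varrho=\liminf m_1\Delta_n^2/(dL)$. Then
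\begin{align*}
\P(\slr>-2\log\alpha)&\to1\quad\text{if }\varrho>\max(1,2r-2),\\
\P(\slr>\crit)&\to1\quad\text{if }\varrho>r.
\end{align*}
\item Both constants in (ii) are sharp. For each of them there are sequences $g_n\in\cM_r$ satisfying \eqref{eq:alt}, with $\varrho$ arbitrarily close to the constant, along which the power tends to $0$ and to $\alpha$, respectively.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:power2}]
(i) Let $f\in\cC_j$ with $\|a_f\|\le2\|s\|$. By Lemma~\ref{lem:rep} and the argument for \eqref{eq:cross}, deleting the components outside $\Gamma$ increases $\|a_f-s\|^2$ by at most $\eps$. With Lemma~\ref{lem:nullfit}, this shows that
\begin{equation}\label{eq:DA}
\Delta_{n,j}^2=\inf_{a\in\cA_j}\|a-s\|^2+o(1).
\end{equation}
By \eqref{eq:GA} and \eqref{eq:ball}, the sample $D_1$ has $T_j=m_1(\|s\|^2-\Delta_{n,j}^2)+o_\P(L)$. Lemma~\ref{lem:mle}(i) now shows that $J$ maximizes $e_j-jd$ w.h.p. Lemma~\ref{lem:mle}(ii) gives $\|\ain-s\|^2=\Delta_{n,J}^2+o_\P(L)$. By Lemma~\ref{lem:mle}(iii) and (iv),
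\[
m_1\|\widehat a-s\|^2=m_1\Delta_{n,J}^2+(r-J)dL+o_\P(L).
\]
Insert this into \eqref{eq:slr}, whose last two terms are $O_\P(\sqrt{\beta L})=o_\P(\beta L)$.

(ii) Passing to subsequences, we may assume that the limits $e_j$ exist. We have $e_0=0$, and $e_r\ge\varrho d$ because $\Delta_{n,r}=0$. Either hypothesis implies $e_r>rd$, so $J\ge1$ w.h.p. Then $e_J-(r-J)d\ge-(r-1)d$, while $\crit/(\beta L)\to-rd$. This proves the second statement. The maximizing property also gives $e_J\ge e_r-(r-J)d$. Hence
\[
e_J-(r-J)d\ge e_r-2(r-1)d,
\]
which is positive under the first hypothesis.

(iii) Fix $\gamma_1\ge\dots\ge\gamma_r>0$ and a unit vector $\omega$. Put $\mu_l=lL^2\omega$ and
\[
g_n=\Big(1-\sum_{l=1}^rp_l\Big)f_0+\sum_{l=1}^rp_l\phi_{\mu_l},\qquad m_1np_l^2\|\phi_{\mu_l}/f_0\|^2=\gamma_lL.
\]
Then \eqref{eq:alt} holds, and $s$ is within $\eps$ in norm of $\sum_l(\gamma_lL/m_1)^{1/2}w_{\mu_l}$. The $w_{\mu_l}$ are orthonormal up to $O(\eps)$.

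Let $a_f\in\cA_j$ with $\|a_f\|\le2\|s\|$. By Lemma~\ref{lem:rep}, $f$ has a mean in each $B_i$. So it has means within distance $L$ of at most $j$ of the $\mu_l$. By \eqref{eq:env}, $a_f$ has inner product $O(\eps)$ with each remaining $w_{\mu_l}$. Thus \eqref{eq:DA} gives $m_1\Delta_{n,j}^2\ge L\sum_{l>j}\gamma_l-o(1)$. Keeping the first $j$ additional components of $g_n$ attains this bound up to $o(1)$. Therefore $e_j=\gamma_1+\dots+\gamma_j$.

Let $0<\delta<d$. First take all $\gamma_l=d-\delta$. Then $\varrho=r-r\delta/d$, and $J=0$ w.h.p. By \eqref{eq:J0}, the two powers tend to $0$ and $\alpha$. This settles the second constant, and the first one for $r\le2$. For $r\ge3$, change $\gamma_1$ to $(r-1)d-\delta$. Then $\varrho=2r-2-r\delta/d$, and $J=1$ w.h.p. By (i), $\slr/(\beta L)\to-\delta$ in probability, so the power of the SLRT tends to zero.
\end{proof}

\section{Discussion}\label{sec:disc}

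One mechanism accounts for all our results. Each additional fitted component can gain $d\log\log n$ from noise alone, and the MLE uses components for the signal only when they gain more there. A component fitted to noise turns into a loss of $\beta d\log\log n$ on the second part of the data. The universal critical point does not compensate for these losses, which is why its boundary grows with $r$ even when there is a single additional component.

Our analysis assumes a known common covariance matrix, fixed $d$, $k$ and $r$, and a null density with exactly $k$ components. It does not cover the heteroscedastic models that \citet{SD} also mention. The fitted means are unrestricted, but the means of the alternative must satisfy \eqref{eq:alt}. Beyond that range the chi-squared distance is dominated by regions that contain no data, so a different measure of signal strength will be needed. Finally, $\log\log n$ grows very slowly. The splitting ratio in Remark~\ref{rem:free} is an asymptotic device, and we make no claim about its performance at practical sample sizes.

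\end{document}
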